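\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb,mathtools,fullpage,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\osc}{\mathrm{osc}}
\newcommand{\bU}{\bar U}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\dive}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Global regularity of fast rotating fluids in arbitrary dimension.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the incompressible Navier--Stokes equations in dimension $d\geqslant 3$ with Coriolis force $\eps^{-1}Ju$, where $J$ is a skew-symmetric matrix. We prove that if $\dim\ker J\leqslant 2$, then smooth data and forces of any size generate a global smooth solution as soon as $\eps$ is small. This holds on $\R^d$, on every cylinder $\R^m\times\T^{d-m}$ with $m\geqslant1$, and on almost every periodic box. For the Euler equations the lifespan tends to infinity. The limit flow may depend on all $d$ variables: it consists of a symplectic fluid, a family of planar flows, and linear waves. The condition on $J$ is sharp. Combined with the recent blow-up theorem for the forced three-dimensional equations, our result shows that on $\R\times\T^{d-1}$, and on almost every box, fast rotation prevents blow-up for all data and forces if and only if $\dim\ker J\leqslant 2$.
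\end{abstract}

\maketitle

\section{Introduction.}

This article is about smooth solutions of the rotating fluid equations in dimension $d\geqslant 3$,
\begin{equation}\tag{RF$_\eps$}\label{RF}
\left\{
\begin{aligned}
&\partial_t u^\eps+u^\eps\cdot\nabla u^\eps-\nu\Delta u^\eps+\frac1\eps Ju^\eps+\nabla p^\eps=f,\\
&\dive u^\eps=0,\\
&u^\eps|_{t=0}=u_0,
\end{aligned}
\right.
\end{equation}
when the Rossby number $\eps$ is small. The viscosity $\nu\geqslant0$ is fixed, and $J\neq0$ is a real skew-symmetric matrix. We use orthonormal coordinates in which $J$ has its normal form
\[
J=\begin{pmatrix}0_k&0\\0&J_0\end{pmatrix},\qquad
J_0=\bigoplus_{j=1}^n a_j\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad a_j>0,\qquad d=k+2n .
\]
Thus $k=\dim\ker J$ is the dimension of the axis of rotation. The fluid fills the domain
\[
X=X_1\times\dots\times X_d,\qquad X_i=\R\quad\text{or}\quad X_i=\R/2\pi\ell_i\Z .
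\]
The question is for which $J$ a fast rotation rules out the formation of singularities.

For $d=3$ the answer is classical. A.~Babin, A.~Mahalov and B.~Nicolaenko proved that large periodic data generate global solutions if $\nu>0$ and $\eps$ is small, first on non-resonant boxes \cite{BMN1} and then on all boxes \cite{BMN2}. E.~Grenier \cite{Grenier} and I.~Gallagher \cite{Gallagher} studied this limit with the filtering method of S.~Schochet \cite{Schochet}. J.-Y.~Chemin, B.~Desjardins, I.~Gallagher and E.~Grenier \cite{CDGG} treated the whole space by means of Strichartz estimates, and Th.~Gallay and V.~Roussier-Michon \cite{GRM} treated $\R^2\times\T$. For the lifespan of the Euler equations we refer to \cite{BMN1,Dutrifoy,KLT}. Behind all these results is the Taylor--Proudman theorem: the part of the flow which does not oscillate depends on two variables only.

In higher dimension this reduction is not available. The part which does not oscillate can depend on all $d$ variables. There are several families of waves, and some of them do not disperse. Moreover, for $d\geqslant5$ the energy inequality does not force any scale-invariant Sobolev norm to become small at large times. J.-Z.~Zhu \cite{Zhu} discussed the Taylor--Proudman constraint and inertial waves in this setting at a formal level. We know of no global regularity theorem for general large data in any dimension $d\geqslant4$.

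We show that the relevant number is $k$ and not $d$. If $k\leqslant2$, fast rotation regularizes the equations in every dimension and for all speeds $a_1,\dots,a_n$. If $k\geqslant3$, it does not do so in general.

\subsection{Notation.}

We write $x=(y,z)\in Y\times Z$, where $Y=X_1\times\dots\times X_k$ is a point if $k=0$. Vectors and frequencies are split in the same way, for instance $\xi=(\xi_y,\xi_z)$. We set $G=J_0^{-1}$, and we define $b_i\geqslant 0$ by $J^2e_i=-b_i^2e_i$. Hence $b_i=0$ for $i\leqslant k$, and $b_i=a_j$ on the $j$-th plane of rotation. The dot product on $\C^d$ is bilinear, while orthogonality refers to the Hermitian product.

The frequency space $\hat X$ is a product of lines and of lattices $\ell_i^{-1}\Z$. Its Haar measure is normalized so that the Fourier transform $\mathcal F$ takes products to convolutions. The norm and the scalar product of $L^2(X)$ are $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$. For an integer $\sigma\geqslant1$ we put
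\[
\|u\|_\sigma^2=\|u\|^2+\|\nabla^\sigma u\|^2,
\]
with scalar product $\langle\cdot,\cdot\rangle_\sigma$. Throughout, $s>d/2+1$ is a fixed integer and $\sigma\geqslant s$ is an arbitrary one. Constants $C$ may depend on $X$, $J$ and $\sigma$.

Let $\cH$ be the space of real divergence-free fields in $H^\infty(X)=\bigcap_\sigma H^\sigma(X)$, with zero mean if $X$ is compact. By \emph{smooth data} we mean
\[
u_0\in\cH,\qquad f\in C(\R_+;H^\infty(X)),\qquad f(t)=0\ \text{ for }t\geqslant T_f,
\]
for some finite $T_f$, with $f(t)$ of zero mean if $X$ is compact. If $\PP$ is the Leray projector, we set
\[
A=\PP J,\qquad \cL(\tau)=e^{\tau A},\qquad B(u,v)=\PP(u\cdot\nabla v),
\]
and we understand \eqref{RF} as $\partial_tu^\eps+B(u^\eps,u^\eps)-\nu\Delta u^\eps+\eps^{-1}Au^\eps=\PP f$. On divergence-free fields $A$ is a skew-adjoint Fourier multiplier, so $\cL(\tau)$ preserves each of the quantities $\|\nabla^ju\|$. Finally, $\Pi$ is the orthogonal projector of $L^2$ onto the divergence-free fields annihilated by $A$.

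\subsection{Results.}

In Section~\ref{sec:filter} we define a bilinear form $\cQ$, the resonant part of $B$. The limit system for $\cL(t/\eps)u^\eps$ is
\begin{equation}\tag{$\mathcal S_0$}\label{S0}
\partial_tU+\cQ(U,U)-\nu\Delta U=\Pi f,\qquad U|_{t=0}=u_0 .
\end{equation}
We split its solution and its force as
\[
U=\bU+U_\osc,\qquad \bU=\Pi U=(V,W),\qquad \Pi f=(g,h),
\]
where $V,g$ take values in $\R^k$ and $W,h$ in $\R^{2n}$. The first result says that \eqref{S0} is triangular.

\begin{theorem}\label{thm:limit}
For every $J$ there is a null set $\mathcal N_J\subset(0,\infty)^d$ with the following property. Call $X$ \emph{admissible} in each of the three cases
\begin{enumerate}
\item[(a)] at least one factor $X_i$ is a line;
\item[(b)] $X$ is compact and $(\ell_1,\dots,\ell_d)\notin\mathcal N_J$;
\item[(c)] $X$ is compact, $k=0$ and $\max_j a_j<2\min_j a_j$.
\end{enumerate}
If $X$ is admissible, \eqref{S0} splits as follows. When $Y$ is not compact, $W=0$. When $Y$ is compact, $W=W(t,z)$, the field $J_0W$ is a gradient, and $W$ is determined by the scalar $q=\dive_z(GW)$, which solves
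\begin{equation}\label{eq:q}
\partial_tq+W\cdot\nabla_zq-\nu\Delta_zq=\dive_z(Gh).
\end{equation}
The field $V=V(t,y,z)$ solves
\begin{equation}\label{eq:V}
\partial_tV+V\cdot\nabla_yV+W\cdot\nabla_zV-\nu\Delta V+\nabla_y\pi=g,\qquad \dive_yV=0,
\end{equation}
and $U_\osc$ solves the linear equation
\begin{equation}\label{eq:osc}
\partial_tU_\osc+\cQ(\bU,U_\osc)+\cQ(U_\osc,\bU)-\nu\Delta U_\osc=0 .
\end{equation}
\end{theorem}

System \eqref{eq:V} is a family of $k$-dimensional Navier--Stokes equations indexed by $z$. They are coupled only by transport and diffusion in $z$. This is where the dimension of the axis enters.

\begin{theorem}\label{thm:GWP}
Let $k\leqslant2$, let $X$ be admissible and let $\nu\geqslant0$. For all smooth data, \eqref{S0} has a unique solution $U\in C(\R_+;\cH)$. If $\nu>0$, then $\|U(t)\|_\sigma\to0$ as $t\to\infty$ for every $\sigma$.
\end{theorem}

Our main result transfers this to the original equations.

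\begin{theorem}\label{thm:main}
Let $d\geqslant3$, let $\dim\ker J\leqslant2$ and let $X$ be admissible. Let $(u_0,f)$ be any smooth data, and let $U$ be given by Theorem~\ref{thm:GWP}.
\begin{enumerate}
\item[(i)] If $\nu>0$, there is $\eps_0>0$ such that for $0<\eps<\eps_0$ the system \eqref{RF} has a unique global solution $u^\eps\in C(\R_+;\cH)$. For every $\sigma$,
\[
\lim_{\eps\to0}\ \sup_{t\geqslant0}\big\|u^\eps(t)-\cL(-t/\eps)U(t)\big\|_\sigma=0 .
\]
\item[(ii)] If $\nu=0$, the lifespan of $u^\eps$ tends to infinity as $\eps\to0$, and the same convergence holds on bounded time intervals.
\end{enumerate}
\end{theorem}

The hypothesis on $J$ cannot be weakened. This is a direct consequence of the three-dimensional blow-up theorems of OpenAI \cite{OpenAINS,OpenAIEuler}, which are recalled in Section~\ref{sec:sharp} and are used nowhere else.

\begin{theorem}\label{thm:sharp}
Let $\dim\ker J\geqslant3$, and let $X_4,\dots,X_d$ be circles. For each $\nu>0$ there are smooth data such that $u^\eps$ blows up at one and the same finite time for all $\eps>0$. If $\nu=0$ and $X_1=X_2=X_3=\R$, the same holds with $f=0$.
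\end{theorem}

Hence on every cylinder $\R^m\times\T^{d-m}$ with $m\in\{1,2,3\}$, and on almost every periodic box, fast rotation gives global regularity of the Navier--Stokes equations for all smooth data \emph{if and only if} $\dim\ker J\leqslant2$.

\begin{rem}
The threshold $\eps_0$ depends on the data and is not explicit. We say nothing about the compact boxes which are not admissible, and we do not prove the converse statement on $\R^d$.
\end{rem}

The paper is organized as follows.
\begin{itemize}
\item In Section~\ref{sec:linear} we compute the kernel of $A$ and the dispersion relation.
\item In Section~\ref{sec:filter} we construct $\cQ$. No dispersive estimate is used, so all the domains $X$ are handled at once.
\item In Section~\ref{sec:limit} we prove Theorem~\ref{thm:limit}. Three-wave resonances cannot always be avoided, even on $\R^d$. We show that those which persist have a vanishing coefficient.
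\item In Section~\ref{sec:GWP} we prove Theorem~\ref{thm:GWP} by a chain of maximum principles.
\item In Sections~\ref{sec:conv} and~\ref{sec:sharp} we prove Theorems~\ref{thm:main} and~\ref{thm:sharp}.
\end{itemize}

\subsection{Physical motivation and previous works on related systems.}

Let $X=\R^d$, $f=0$ and $S=J/(2\eps)$. Then $u^\eps$ solves \eqref{RF} exactly when $Sx+e^{tS}u^\eps(t,e^{-tS}x)$ solves the ordinary Navier--Stokes equations. Theorem~\ref{thm:main} therefore gives global smooth solutions of the latter, in every dimension, near a fast rigid rotation.

The three standard limits of geophysical fluid dynamics are special cases of Theorem~\ref{thm:limit}.
\begin{itemize}
\item For $d=3$ and $k=1$, \eqref{eq:q} is the two-dimensional vorticity equation and $V$ is a passive scalar.
\item For $d=4$ and $k=2$, take $X_4$ to be a circle and $u^\eps$ independent of $x_4$. Then \eqref{RF} is the strongly stratified Boussinesq system with Prandtl number one, the buoyancy being the fourth component. The layered limit \eqref{eq:V}, with $W=0$, was justified by K.~Widmayer \cite{Widmayer} and R.~Takada \cite{Takada} for inviscid flows on $\R^3$, and by S.~Scrobogna \cite{Scrobogna} for viscous periodic flows.
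\item For $d=4$ and $k=0$, the same reduction gives the rotating Boussinesq system, and \eqref{eq:q} is the quasi-geostrophic equation; see P.~Embid and A.~Majda \cite{EM}.
\end{itemize}
For general $n$, with $\nu=0$ and $h=0$, \eqref{eq:q} is the geodesic equation on the group of symplectic diffeomorphisms of $Z$. D.~Ebin \cite{Ebin} proved its global solvability using the transport of $q$, and B.~Khesin \cite{Khesin} extended this to metrics which are not compatible with the symplectic form. Theorem~\ref{thm:main} derives this equation from ordinary hydrodynamics.

Besides Schochet's filtering and Ebin's invariant, we use three ideas from earlier work. The first is H.~Greenspan's theorem \cite{Greenspan} that resonant inertial waves do not force the geostrophic flow, which Lemma~\ref{lem:greenspan} extends to every $d$ and $J$. The second is that, when frequencies vary continuously, only flat pieces of the characteristic variety resonate on a set of positive measure; see J.-L.~Joly, G.~M\'etivier and J.~Rauch \cite{JMR}. The third is the observation in \cite{Scrobogna} that the energy of a layer is a subsolution of the heat equation in the transverse variable, which we use in Lemma~\ref{lem:max}.

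\subsection{Some basic estimates.}

For $u,v,w\in\cH$ we set
\[
T_\sigma(u,v,w)=\big\langle\nabla^\sigma(u\cdot\nabla v)-u\cdot\nabla\nabla^\sigma v,\nabla^\sigma w\big\rangle .
\]
Integration by parts and the usual Moser inequalities (see \cite[Chapter~3]{MB}) give
\begin{gather}
\langle B(u,v),v\rangle=0,\qquad \|B(u,v)\|\leqslant C\|u\|\|v\|_s,\qquad \|B(u,v)\|_{\sigma-1}\leqslant C\|u\|_\sigma\|v\|_\sigma,\label{E1}\\
|T_\sigma(u,v,w)|\leqslant C\big(\|\nabla u\|_{L^\infty}\|\nabla^\sigma v\|+\|\nabla^\sigma u\|\|\nabla v\|_{L^\infty}\big)\|\nabla^\sigma w\|,\label{E2}\\
\langle B(u,u),u\rangle_\sigma=T_\sigma(u,u,u),\qquad |T_\sigma(u,u,u)|\leqslant C\|u\|_{L^\infty}\|\nabla^\sigma u\|\|\nabla^{\sigma+1}u\|.\label{E3}
\end{gather}
We often combine them with
\begin{equation}\label{E4}
\|\nabla u\|_{L^\infty}+\|\nabla^\sigma u\|\leqslant C\|\nabla u\|_{\sigma-1}\leqslant C\min\big(\|u\|_\sigma,\|\nabla u\|_\sigma\big).
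\end{equation}
In particular
\begin{equation}\label{E5}
|\langle B(u,u),u\rangle_\sigma|\leqslant C\|u\|_s\|u\|_\sigma^2 .
\end{equation}
The classical energy method \cite[Chapter~3]{MB} uses only \eqref{E1} and \eqref{E5}, and $A$ does not contribute to the energy estimates. So \eqref{RF} has a unique maximal solution in $C([0,T^*);\cH)$, and its norm $\|\cdot\|_s$ is unbounded if $T^*<\infty$.

The next estimate will control low frequencies at large times.

\begin{lemma}\label{lem:low}
For $u,v\in\cH$ we have $|\langle B(u,u),v\rangle|\leqslant C\|u\|_s\|\nabla u\|_s\|\nabla v\|$.
\end{lemma}

\begin{proof}
Let $m$ be the number of lines among the $X_i$, and let $u^0$ be the average of $u$ over the circles. The Poincar\'e inequality gives $\|u\otimes u-u^0\otimes u^0\|\leqslant C\|u\|_{L^\infty}\|\nabla u\|$. If $m=0$, then $u^0=0$. If $m=1$, the component of $u^0$ along the line is constant and square integrable, so $u^0\cdot\nabla u^0=0$. If $m\geqslant2$, the Sobolev inequality on $\R^m$ gives
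\[
\|u^0\otimes u^0\|\leqslant C\big\||\nabla|^{m/4}u^0\big\|^2\leqslant C\|u\|\,\big\||\nabla|^{m/2}u\big\|\leqslant C\|u\|\|\nabla u\|_s,
\]
because $1\leqslant m/2\leqslant s$. An integration by parts ends the proof.
\end{proof}

We also record the standard bounds for a law of Biot--Savart type.

\begin{lemma}\label{lem:BS}
Let $F$ and $\omega$ be in $H^\infty$ on a product of lines and circles. Assume that $\hat F(\xi)=M(\xi)\hat\omega(\xi)$ for $\xi\neq0$, where $M$ is smooth away from the origin and homogeneous of degree $-1$. Then
\begin{align*}
\|F\|_{L^\infty}&\leqslant C\big(\|F\|_{L^2}+\|\omega\|_{L^\infty}\big),\\
\|\nabla F\|_{L^\infty}&\leqslant C\big(1+\|F\|_{L^2}+\|\omega\|_{L^\infty}\big)\log\big(e+\|\nabla\omega\|_{L^\infty}\big).
\end{align*}
\end{lemma}

\begin{proof}
Use a Littlewood--Paley decomposition. The low frequency block of $F$ and its gradient are bounded by $C\|F\|_{L^2}$. For $j\geqslant0$,
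\[
2^j\|\triangle_jF\|_{L^\infty}+\|\nabla\triangle_jF\|_{L^\infty}\leqslant C\min\big(\|\omega\|_{L^\infty},2^{-j}\|\nabla\omega\|_{L^\infty}\big),
\]
and we sum over $j$.
\end{proof}

\section{The linear problem.}\label{sec:linear}

For $\xi\neq0$ the symbol of $A$ is a skew-Hermitian map of $\{w\in\C^d:\xi\cdot w=0\}$. This space is therefore the orthogonal sum of the eigenspaces
\[
E_\lambda(\xi)=\big\{w\in\C^d:\ \xi\cdot w=0,\ \ (J-i\lambda)w=c\,\xi\ \text{ for some }c\in\C\big\},\qquad\lambda\in\R .
\]
Let $\Pi_\lambda(\xi)$ be the orthogonal projector onto $E_\lambda(\xi)$, so that $\Pi_0$ is the symbol of $\Pi$. We call $\lambda$ a \emph{frequency} at $\xi$ if $E_\lambda(\xi)\neq\{0\}$. All frequencies are bounded by $\max a_j$.

\begin{lemma}\label{lem:kernel}
If $\xi_y\neq0$, then $E_0(\xi)=\{(v,0):\xi_y\cdot v=0\}$. If $\xi_y=0$, then $E_0(\xi)=\C^k\times\C\,G\xi_z$.
\end{lemma}

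\begin{proof}
The equation $Jw=c\xi$ means $c\xi_y=0$ and $w_z=cG\xi_z$. Since $G$ is skew-symmetric, $\xi_z\cdot G\xi_z=0$.
\end{proof}

We say that a frequency $\lambda\neq0$ is \emph{flat} at $\xi$ if $E_\lambda(\xi)\subset\ker(J-i\lambda)$. In this case $\lambda=\pm a_j$ for some $j$, and the corresponding waves carry no pressure. The other waves obey the following dispersion relation.

\begin{lemma}\label{lem:disp}
If a frequency $\lambda\neq0$ is not flat at $\xi$, then $\lambda^2\neq b_i^2$ whenever $\xi_i\neq0$, and
\begin{equation}\label{eq:disp}
\sum_{i:\ \xi_i\neq0}\frac{\xi_i^2}{\lambda^2-b_i^2}=0 .
\end{equation}
\end{lemma}

\begin{proof}
By assumption there is $w$ with $\xi\cdot w=0$ and $(J-i\lambda)w=\xi$. Consider one block of $J$, that is, the kernel or a plane of rotation. On it $J^2=-b^2$. Denoting by $w',\xi'$ the components in this block and applying $J+i\lambda$, we find
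\[
(\lambda^2-b^2)w'=(J+i\lambda)\xi'.
\]
If $\lambda^2=b^2$, the imaginary part of the right side shows that $\xi'=0$. Otherwise $\xi'\cdot w'=i\lambda|\xi'|^2/(\lambda^2-b^2)$. Summing over the blocks gives \eqref{eq:disp}.
\end{proof}

\section{The filtered limit.}\label{sec:filter}

The field $U^\eps=\cL(t/\eps)u^\eps$ solves
\begin{equation}\tag{$\mathcal S_\eps$}\label{Se}
\partial_tU^\eps+B_{t/\eps}(U^\eps,U^\eps)-\nu\Delta U^\eps=\cL(t/\eps)\PP f,\qquad U^\eps|_{t=0}=u_0,
\end{equation}
where $B_\tau(U,U')=\cL(\tau)B(\cL(-\tau)U,\cL(-\tau)U')$. Put $U_\lambda(\xi)=\Pi_\lambda(\xi)\hat U(\xi)$. Then
\begin{equation}\label{eq:Btau}
\mathcal FB_\tau(U,U')(\theta)=i\int_{\hat X}\sum_{\lambda,\mu,\rho}e^{i\tau(\rho-\lambda-\mu)}\big(U_\lambda(\theta-\eta)\cdot\eta\big)\,\Pi_\rho(\theta)U'_\mu(\eta)\dd\eta ,
\end{equation}
where $\lambda,\mu,\rho$ run over the frequencies at $\theta-\eta$, $\eta$ and $\theta$. Listed in increasing order, the frequencies and their projectors are Borel functions, and no more regularity is needed. The origin of $\hat X$ plays no role: either it has measure zero, or all fields have zero mean. We define $\cQ$ by keeping the resonant terms:
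\begin{equation}\label{eq:Q}
\mathcal F\cQ(U,U')(\theta)=i\int_{\hat X}\sum_{\lambda,\mu}\big(U_\lambda(\theta-\eta)\cdot\eta\big)\,\Pi_{\lambda+\mu}(\theta)U'_\mu(\eta)\dd\eta .
\end{equation}

\begin{lemma}\label{lem:average}
Let $U,U'\in\cH$. As $\Theta\to\infty$, in every $H^\sigma$ and uniformly in $\tau_0\in\R$,
\[
\frac1\Theta\int_{\tau_0}^{\tau_0+\Theta}B_\tau(U,U')\dd\tau\to\cQ(U,U'),\qquad
\frac1\Theta\int_{\tau_0}^{\tau_0+\Theta}\cL(\tau)U\dd\tau\to\Pi U .
\]
\end{lemma}

\begin{proof}
If $\varphi=\rho-\lambda-\mu\neq0$, the average of $e^{i\tau\varphi}$ has modulus at most $\min(1,2/(\Theta|\varphi|))$. This bound does not depend on $\tau_0$ and tends to zero. The integrand in \eqref{eq:Btau} is bounded by $C|\hat U(\theta-\eta)||\eta||\hat U'(\eta)|$, whose integral in $\eta$ is the Fourier transform of a product of two $H^\infty$ functions. The first limit follows by dominated convergence in $\eta$ and then in $\theta$. The second one is proved in the same way.
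\end{proof}

As $\cL(\tau)$ preserves the norms involved, \eqref{E1}, \eqref{E5} and Lemma~\ref{lem:low} hold for $B_\tau$ uniformly in $\tau$. By Lemma~\ref{lem:average} they also hold for $\cQ$. Consequently \eqref{S0} has a unique maximal solution $U\in C([0,T^*);\cH)$, and $\|U\|_s$ is unbounded if $T^*<\infty$.

\section{The limit.}\label{sec:limit}

In this section we prove Theorem~\ref{thm:limit}. Formula \eqref{eq:Q} shows at once that
\begin{equation}\label{eq:obvious}
\cQ(\bU,\bU)=\Pi B(\bU,\bU),\qquad \Pi\cQ(\bU,U_\osc)=\Pi\cQ(U_\osc,\bU)=0 .
\end{equation}
The main point is that on an admissible domain
\begin{equation}\label{eq:null}
\cQ(U_\osc,U_\osc)=0 .
\end{equation}
We treat the two projections of this identity separately.

\subsection{Derivation of the equation for $\bU$.}

\begin{lemma}\label{lem:greenspan}
For every $X$ and every $U\in\cH$ we have $\Pi\cQ(U_\osc,U_\osc)=0$.
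\end{lemma}

\begin{proof}
Only the terms with $\mu=-\lambda\neq0$ occur. Symmetrize \eqref{eq:Q} under $(\eta,\lambda)\mapsto(\theta-\eta,-\lambda)$, and note that $E_0(\theta)=E_0(-\theta)$ is stable under complex conjugation. It is then enough to prove that
\begin{equation}\label{eq:coef}
(w_1\cdot\xi^2)(w_2\cdot w_3)+(w_2\cdot\xi^1)(w_1\cdot w_3)=0
\end{equation}
whenever $\xi^1+\xi^2+\xi^3=0$ and $w_j\in E_{\lambda_j}(\xi^j)$ with $(\lambda_1,\lambda_2,\lambda_3)=(\lambda,-\lambda,0)$.

Take indices modulo $3$, and set
\[
\alpha_j=w_j\cdot\xi^{j+1}=-w_j\cdot\xi^{j+2},\qquad
m_j=\alpha_j\,w_{j+1}\cdot w_{j+2},\qquad
v_j=\alpha_{j+1}w_{j+2}+\alpha_{j+2}w_{j+1}.
\]
Up to a factor $i$, the vector $v_j$ is the amplitude of the Lie bracket of the other two waves. It satisfies $v_j\cdot\xi^j=\alpha_{j+1}\alpha_{j+2}-\alpha_{j+2}\alpha_{j+1}=0$. Hence
\[
v_j\cdot Jw_j=i\lambda_j\,v_j\cdot w_j=i\lambda_j(m_{j+1}+m_{j+2}).
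\]
On the other hand, the skew-symmetry of $J$ gives
\[
\sum_jv_j\cdot Jw_j=\sum_j\alpha_j\big(w_{j+1}\cdot Jw_{j+2}+w_{j+2}\cdot Jw_{j+1}\big)=0 .
\]
Thus $\lambda(m_2+m_3)-\lambda(m_3+m_1)=0$, so $m_1-m_2=0$. This is \eqref{eq:coef}.
\end{proof}

By \eqref{eq:obvious} and Lemma~\ref{lem:greenspan},
\begin{equation}\label{eq:bar}
\partial_t\bU+\Pi(\bU\cdot\nabla\bU)-\nu\Delta\bU=\Pi f .
\end{equation}
Lemma~\ref{lem:kernel} says that $\Pi F=(\PP_yF_y,\Pi_zF_z)$. Here $\PP_y$ is the Leray projector in the variable $y$. The symbol of $\Pi_z$ is the projector onto $G\xi_z$ if $\xi_y=0$, and zero otherwise. In particular $W$ does not depend on $y$, and it vanishes if $Y$ is not compact. Since $W\cdot\nabla_zV$ is divergence-free in $y$, the first $k$ components of \eqref{eq:bar} are \eqref{eq:V}, with $\nabla_y\pi=(\PP_y-I)(V\cdot\nabla_yV)$.

Let $Y$ be compact. For fields $F$ of the variable $z$ we have $\mathcal F\dive_z(GF)=-i(G\xi_z)\cdot\hat F$. Therefore $\dive_z(G\Pi_zF)=\dive_z(GF)$, and
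\begin{equation}\label{eq:BSW}
\hat W(\xi_z)=\frac{i\,G\xi_z}{|G\xi_z|^2}\,\hat q(\xi_z).
\end{equation}
The Jacobian matrix of $W$ is $GH$ with $H$ symmetric, so
\[
\dive_z\big(G(W\cdot\nabla_zW)\big)=W\cdot\nabla_zq+\operatorname{tr}(G^2HGH).
\]
The trace vanishes, because $G^2$ is symmetric and $HGH$ is skew-symmetric. Applying $\dive_zG$ to the last $2n$ components of \eqref{eq:bar} we obtain \eqref{eq:q}.

\subsection{Derivation of the equation for $U_\osc$.}

\begin{prop}\label{prop:NR}
There is a null set $\mathcal N_J$ such that the following holds on every admissible $X$. For almost every $(\xi,\eta)\in\hat X\times\hat X$ with $\xi,\eta,\xi+\eta\neq0$, and for all nonzero $\lambda,\mu,\rho$ with $\lambda+\mu=\rho$,
\begin{equation}\label{eq:NR}
(w\cdot\eta)\,\Pi_\rho(\xi+\eta)w'=0\qquad\text{for all }w\in E_\lambda(\xi),\ w'\in E_\mu(\eta).
\end{equation}
\end{prop}

Together with Lemma~\ref{lem:greenspan} this gives \eqref{eq:null}, hence \eqref{eq:osc}, and completes the proof of Theorem~\ref{thm:limit}.

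\begin{proof}
We may assume that $\lambda,\mu,\rho$ are frequencies at $\xi,\eta,\xi+\eta$. There are two situations in which \eqref{eq:NR} is clear.
\begin{itemize}
\item The vectors $\xi$ and $\eta$ are collinear. Then $w\cdot\eta=0$.
\item The frequencies $\mu$ and $\rho$ are flat. Since $\mu\neq\rho$, the spaces $E_\mu(\eta)$ and $E_\rho(\xi+\eta)$ lie in different eigenspaces of $J$, so they are orthogonal.
\end{itemize}
We show that almost every resonance is of one of these two kinds.

\smallskip
\emph{Case} (a). Let $X_i=\R$. Write $\xi=\xi'+re_i$ and $\eta=\eta'+r'e_i$, with $\xi',\eta'$ orthogonal to $e_i$. By Fubini's theorem we may fix $\xi'$ and $\eta'$. The skew-symmetric matrix $\PP(\xi)J\PP(\xi)$ is real-analytic in $r\in\R$; if $\xi'=0$ it is constant. By Rellich's theorem \cite[Theorem~II.6.1]{Kato}, the frequencies at $\xi$ are values of finitely many real-analytic functions of $r\in\R$, and these functions are bounded. The same is true at $\eta$ and at $\xi+\eta$.

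For three such functions, the relation $\lambda(r)+\mu(r')=\rho(r+r')$ holds either on a null set or on all of $\R^2$. In the second case, differentiation shows that the derivatives of the three functions are equal to one constant. As the functions are bounded, they are constant.

Now let a nonzero constant $\mu$ be a frequency at $\eta'+r'e_i$. If it is not flat and $r'\neq0$, then \eqref{eq:disp} determines $r'^2$. So it is flat for all but finitely many $r'$. Likewise a nonzero constant $\rho$ is flat for all but finitely many values of $r+r'$. This proves \eqref{eq:NR} for almost every $(r,r')$.

\smallskip
\emph{Case} (c). By Lemma~\ref{lem:disp}, the modulus of a nonzero frequency lies in $[\min a_j,\max a_j]$, since otherwise all the terms of \eqref{eq:disp} would have the same sign. No such modulus is the sum of two others, so there is no resonance.

\smallskip
\emph{Case} (b). We use the parameters $\kappa_i=\ell_i^{-2}$, $\kappa\in(0,\infty)^d$. A nonzero element of $\hat X$ is $(p_i\sqrt{\kappa_i})_i$ with $p\in\Z^d\setminus\{0\}$. Put $S_p=\{b_i:p_i\neq0\}$ and
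\[
N_p(\kappa)=\sum_i\kappa_ip_i^2,\qquad
R_p(\kappa,\lambda)=\sum_i\kappa_ip_i^2\prod_{b\in S_p\setminus\{b_i\}}(\lambda^2-b^2).
\]
Equation \eqref{eq:disp} reads $R_p(\kappa,\lambda)=0$, and $N_p$ is the leading coefficient of $R_p$ in $\lambda$. The polynomial $R_p$ is irreducible in $\C[\kappa,\lambda]$. Indeed it is linear in $\kappa$, and the coefficients of the $\kappa_i$ have no common zero in $\lambda$.

As a function of $\lambda^2$, the left side of \eqref{eq:disp} has exactly one zero between two consecutive poles, and this zero is simple. So the $2(\#S_p-1)$ roots of $R_p(\kappa,\cdot)$ are real, simple and nonzero, and they are real-analytic functions on $(0,\infty)^d$. We call them the \emph{dispersive branches} of $p$. Implicit differentiation gives
\begin{equation}\label{eq:deriv}
\frac{\partial\lambda}{\partial\kappa_i}=\gamma\,\frac{p_i^2}{\lambda^2-b_i^2}\qquad\text{if }p_i\neq0,
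\end{equation}
where $\gamma=\gamma(\kappa)\neq0$ does not depend on $i$. In particular a dispersive branch is not constant. By a \emph{branch} of $p$ we mean a dispersive branch or one of the constants $\pm a_j$. The set of branches is invariant under $\lambda\mapsto-\lambda$ and under $p\mapsto-p$.

Consider all nonzero integer vectors with $p^1+p^2+p^3=0$, and all choices of branches $\lambda_j$ of $p^j$. We let $\mathcal N_J$ correspond to the union of the zero sets of those sums $\lambda_1+\lambda_2+\lambda_3$ which do not vanish identically. This is a countable union of null sets. By Lemma~\ref{lem:disp}, a nonzero frequency which is not flat is a value of a dispersive branch. It therefore remains to prove the following claim:
\begin{center}
\emph{if $\lambda_1+\lambda_2+\lambda_3\equiv0$ and some $\lambda_j$ is dispersive, then $p^1,p^2,p^3$ are collinear.}
\end{center}

Suppose that $\lambda_1$ is dispersive. Let $D$ be the product of the $N_{p^j}$ over those $j\in\{2,3\}$ for which $\lambda_j$ is dispersive. Both $\lambda_2$ and $\lambda_3$ are integral over the ring $\C[\kappa,1/D]$, hence so is $\lambda_1=-\lambda_2-\lambda_3$. Thus $\lambda_1$ is a root of a polynomial in $\C[\kappa,\lambda]$ whose leading coefficient in $\lambda$ is a power of $D$. By Gauss's lemma the irreducible polynomial $R_{p^1}$ divides it, so $N_{p^1}$ divides a power of $D$. We conclude that for each dispersive $\lambda_j$ there is a dispersive $\lambda_{j'}$, $j'\neq j$, such that the linear forms $N_{p^j}$ and $N_{p^{j'}}$ are proportional.

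Assume that exactly two branches, say $\lambda_1$ and $\lambda_2$, are dispersive. Then $|p^2_i|=c|p^1_i|$ for all $i$ and some $c>0$, and $\lambda_1+\lambda_2$ is a nonzero constant. By \eqref{eq:deriv} there are nonzero $\gamma_1,\gamma_2$ such that
\[
\gamma_1(\lambda_2^2-b^2)+\gamma_2(\lambda_1^2-b^2)=0\qquad\text{for all }b\in S_{p^1}.
\]
Since $S_{p^1}$ has at least two elements, $\gamma_1+\gamma_2=0$ and $\lambda_1^2=\lambda_2^2$. As $\lambda_1+\lambda_2\neq0$, it follows that $\lambda_1=\lambda_2$ is constant, a contradiction.

So all three branches are dispersive, and the three forms $N_{p^j}$ are proportional. Hence $p^2_i=\pm cp^1_i$ and $|p^1_i+p^2_i|=c'|p^1_i|$ for all $i$, with $c,c'>0$. Since $1+c\neq|1-c|$, the sign is the same for all $i$ with $p^1_i\neq0$. The three vectors are collinear, and the claim is proved.
\end{proof}

\begin{rem}
Flat resonances do occur. If $a_1+a_2=a_3$ and each of these speeds belongs to two planes of rotation, then every pair $(\xi,\eta)$ is resonant. This is why Proposition~\ref{prop:NR} concerns the coefficients and not only the frequencies.
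\end{rem}

\section{Global existence of the limit system.}\label{sec:GWP}

In this section $k\leqslant2$, $X$ is admissible, and $U$ is the maximal solution of \eqref{S0}, defined on $[0,T^*)$. We say that a quantity is \emph{locally bounded} if it is bounded on $[0,T^*)\cap[0,T]$ for every finite $T$.

\subsection{The kernel part.}

Let $D_t=\partial_t+\bU\cdot\nabla-\nu\Delta$ and $\|F\|_*=\sup_{z}\|F(\cdot,z)\|_{L^2(Y)}$.

\begin{lemma}\label{lem:max}
Let $\phi$ and $F$ be continuous in time with values in $H^\infty(X)$.
\begin{enumerate}
\item[(i)] If $D_t\phi=F$, then $\|\phi(t)\|_{L^\infty}\leqslant\|\phi(0)\|_{L^\infty}+\int_0^t\|F\|_{L^\infty}$.
\item[(ii)] If $\phi$ is $\R^k$-valued, $\dive_y\phi=0$ and $\PP_y(D_t\phi-F)=0$, then $\|\phi(t)\|_*\leqslant\|\phi(0)\|_*+\int_0^t\|F\|_*$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is the maximum principle. For (ii), let $\mathcal E(t,z)=\|\phi(t,\cdot,z)\|_{L^2(Y)}^2$ and take the scalar product of the equation with $\phi$ in $L^2(Y)$. The transport by $V$ and the gradient term drop out. Since $W$ does not depend on $y$,
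\[
(\partial_t+W\cdot\nabla_z-\nu\Delta_z)\mathcal E=-2\nu\|\nabla\phi\|_{L^2(Y)}^2+2\langle F,\phi\rangle_{L^2(Y)}\leqslant2\|F\|_*\|\phi\|_* .
\]
The maximum principle on $Z$ gives $\|\phi(t)\|_*^2\leqslant\|\phi(0)\|_*^2+2\int_0^t\|F\|_*\|\phi\|_*$, and (ii) follows.
\end{proof}

\begin{prop}\label{prop:lip}
The norm $\|\bU\|_{L^\infty}$ is bounded on $[0,T^*)$, and $\|\nabla\bU\|_{L^\infty}$ is locally bounded.
\end{prop}

\begin{proof}
\emph{Step 1: the field $W$.} We may assume that $Y$ is compact. By \eqref{eq:q} and Lemma~\ref{lem:max}, $\|q\|_{L^\infty}$ is bounded, because $h$ vanishes for $t\geqslant T_f$. The energy estimate for \eqref{eq:bar} bounds $\|W\|$. By \eqref{eq:BSW} and Lemma~\ref{lem:BS}, $\|W\|_{L^\infty}$ is bounded and
\[
\|\nabla W\|_{L^\infty}\leqslant K\log\big(e+\|\nabla q\|_{L^\infty}\big).
\]
Here and below $K$ depends on the data. Differentiating \eqref{eq:q}, we get
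\[
\|\nabla q(t)\|_{L^\infty}\leqslant K+K\int_0^t\|\nabla q\|_{L^\infty}\log\big(e+\|\nabla q\|_{L^\infty}\big).
\]
So $\|\nabla q\|_{L^\infty}$ and $\|\nabla W\|_{L^\infty}$ are locally bounded. If $k=0$ the proof is finished.

\emph{Step 2: the field $V$.} If $k=2$, let $\zeta=\partial_1V_2-\partial_2V_1$. Since $W$ does not depend on $y$, \eqref{eq:V} gives
\begin{equation}\label{eq:zeta}
D_t\zeta=\partial_1g_2-\partial_2g_1 .
\end{equation}
For each $z$, Lemma~\ref{lem:BS} applies on $Y$ to the pairs $(V,\zeta)$ and $(\partial_{z_l}V,\partial_{z_l}\zeta)$. If $k=1$, then $V$ does not depend on $y$, and the same inequalities hold trivially with $\zeta=0$. By Lemma~\ref{lem:max}, $\|\zeta\|_{L^\infty}$ and $\|V\|_*$ are bounded. Hence $\|V\|_{L^\infty}$ is bounded and
\[
\|\nabla_yV\|_{L^\infty}\leqslant K\log\big(e+\|\nabla_y\zeta\|_{L^\infty}\big).
\]

\emph{Step 3: derivatives in $y$.} When we differentiate \eqref{eq:zeta} in $y_l$, the only commutator is $\partial_{y_l}V\cdot\nabla_y\zeta$. As in Step~1, it follows that $\|\nabla_y\zeta\|_{L^\infty}$ and $\|\nabla_yV\|_{L^\infty}$ are locally bounded.

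\emph{Step 4: derivatives in $z$.} Let $\Lambda=\sum_l\big(\|\partial_{z_l}V\|_*+\|\partial_{z_l}\zeta\|_{L^\infty}\big)$. Lemma~\ref{lem:BS} gives $\|\nabla_zV\|_{L^\infty}\leqslant C\Lambda$. With $\partial=\partial_{z_l}$ we have
\begin{align*}
D_t\partial V+\nabla_y\partial\pi&=-\partial V\cdot\nabla_yV-\partial W\cdot\nabla_zV+\partial g,\\
D_t\partial\zeta&=-\partial V\cdot\nabla_y\zeta-\partial W\cdot\nabla_z\zeta+\partial(\partial_1g_2-\partial_2g_1),
\end{align*}
the second equation being absent if $k=1$. The two parts of Lemma~\ref{lem:max} yield
\[
\Lambda(t)\leqslant K+C\int_0^t\big(\|\nabla_yV\|_{L^\infty}+\|\nabla_y\zeta\|_{L^\infty}+\|\nabla W\|_{L^\infty}\big)\Lambda .
\]
By Steps 1 and 3 and Gronwall's lemma, $\Lambda$ is locally bounded.
\end{proof}

\begin{prop}\label{prop:barHs}
For every $\sigma$, the norm $\|\bU\|_\sigma$ is locally bounded. If $\nu>0$, then $\int_0^{T^*}\|\nabla\bU\|_\sigma^2\dd t<\infty$.
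\end{prop}

\begin{proof}
From \eqref{eq:bar},
\[
\frac{\mathrm d}{\mathrm dt}\|\bU\|_\sigma^2+2\nu\|\nabla\bU\|_\sigma^2=-2T_\sigma(\bU,\bU,\bU)+2\langle f,\bU\rangle_\sigma .
\]
By \eqref{E2} and Proposition~\ref{prop:lip}, both $\|\bU(t)\|_\sigma$ and $\nu\int_0^t\|\nabla\bU\|_\sigma^2$ are locally bounded. Now let $\nu>0$ and $t\geqslant T_f$. We use \eqref{E3} and the uniform bound on $\|\bU\|_{L^\infty}$, and we interpolate $\nabla^\sigma$ between $\nabla$ and $\nabla^{\sigma+1}$. This gives
\[
2|T_\sigma(\bU,\bU,\bU)|\leqslant\nu\|\nabla^{\sigma+1}\bU\|^2+K\|\nabla\bU\|^2 .
\]
The last term is integrable on $[0,T^*)$ by the $L^2$ energy estimate.
\end{proof}

\subsection{The oscillating part and proof of Theorem~\ref{thm:GWP}.}

We estimate the whole of $U$. Put $u=\cL(-\tau)U$ and $v=\cL(-\tau)U_\osc$, so that $u=\bU+v$. By \eqref{eq:null},
\[
\langle\cQ(U,U),U\rangle_\sigma=\langle\cQ(U,U),U\rangle_\sigma-\langle\cQ(U_\osc,U_\osc),U_\osc\rangle_\sigma .
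\]
By Lemma~\ref{lem:average} the right side is the mean value in $\tau$ of
\[
T_\sigma(u,u,u)-T_\sigma(v,v,v)=T_\sigma(\bU,u,u)+T_\sigma(v,\bU,u)+T_\sigma(v,v,\bU).
\]
Hence \eqref{E2} and \eqref{E4} give
\begin{equation}\label{eq:full}
\frac{\mathrm d}{\mathrm dt}\|U\|_\sigma^2+2\nu\|\nabla U\|_\sigma^2\leqslant C\|\nabla\bU\|_{\sigma-1}\|\nabla U\|_{\sigma-1}^2+2\|f\|_\sigma\|U\|_\sigma .
\end{equation}
The first term on the right is at most $C\|\bU\|_\sigma\|U\|_\sigma^2$. By Proposition~\ref{prop:barHs}, $\|U\|_\sigma$ is locally bounded, and so $T^*=\infty$.

Let $\nu>0$. By \eqref{E4} the same term is also at most
\[
\nu\|\nabla U\|_\sigma^2+C\nu^{-1}\|\nabla\bU\|_\sigma^2\|U\|_\sigma^2 .
\]
Proposition~\ref{prop:barHs} and Gronwall's lemma then show that, for every $\sigma$,
\begin{equation}\label{eq:unif}
\sup_{t\geqslant0}\|U(t)\|_\sigma^2+\int_0^\infty\|\nabla U\|_\sigma^2\dd t<\infty .
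\end{equation}
For $t\geqslant t_1\geqslant T_f$ write $U(t)=e^{\nu(t-t_1)\Delta}U(t_1)+\tilde U(t)$. The field $\tilde U$ solves the heat equation with source $-\cQ(U,U)$ and vanishes at $t_1$. The energy estimate and Lemma~\ref{lem:low}, applied to $\cQ$, give
\[
\sup_{t\geqslant t_1}\|\tilde U(t)\|^2\leqslant\frac C\nu\int_{t_1}^\infty\|U\|_s^2\|\nabla U\|_s^2\dd t .
\]
The right side tends to zero as $t_1\to\infty$, and for fixed $t_1$ the heat flow tends to zero in $L^2$. So $\|U(t)\|\to0$. Interpolating with \eqref{eq:unif}, we obtain $\|U(t)\|_\sigma\to0$ for every $\sigma$. \hfill$\Box$

\section{Convergence for $\eps\to0$ and proof of Theorem~\ref{thm:main}.}\label{sec:conv}

Let $U$ be the global solution of \eqref{S0}. By \eqref{Se}, the difference $\delta^\eps=U^\eps-U$ solves
\begin{equation}\label{eq:diff}
\partial_t\delta^\eps-\nu\Delta\delta^\eps+B_{t/\eps}(U^\eps,\delta^\eps)+B_{t/\eps}(\delta^\eps,U)=-r^\eps,\qquad\delta^\eps|_{t=0}=0,
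\end{equation}
where
\[
r^\eps=(B_{t/\eps}-\cQ)(U,U)-\big(\cL(t/\eps)-\Pi\big)\PP f .
\]
The source $r^\eps$ need not be small, but its primitive $\mathcal R^\eps(t)=\int_0^tr^\eps$ is.

\begin{lemma}\label{lem:R}
For every finite $T$, $\sup_{[0,T]}\|\mathcal R^\eps\|\to0$ as $\eps\to0$.
\end{lemma}

\begin{proof}
Replace $U$ and $\PP f$ by $\cH$-valued step functions which are uniformly close to them in $H^s$. By \eqref{E1} this changes $\mathcal R^\eps$ by an amount which is small uniformly in $\eps$. It remains to bound $\int_Ir^\eps$ on intervals $I\subset[0,T]$ where $U$ and $\PP f$ take fixed values. If $|I|\leqslant\sqrt\eps$, this integral is $O(\sqrt\eps)$. Otherwise $|I|/\eps\geqslant\eps^{-1/2}$, and the integral is $o(1)$ uniformly in $I$ by Lemma~\ref{lem:average}.
\end{proof}

\begin{prop}\label{prop:finite}
Let $\nu\geqslant0$ and $T<\infty$. For small $\eps$ the solution $u^\eps$ exists on $[0,T]$, and $\sup_{[0,T]}\|\delta^\eps\|_\sigma\to0$ for every $\sigma$.
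\end{prop}

\begin{proof}
Let $T_\eps$ be the supremum of the times $t\leqslant T$ such that $u^\eps$ exists and $\|\delta^\eps\|_s\leqslant1$ on $[0,t]$. On $[0,T_\eps)$ the norm $\|U^\eps\|_s$ is bounded independently of $\eps$. By \eqref{E5} so is every $\|U^\eps\|_\sigma$, and the solution extends beyond $T_\eps$. By \eqref{eq:diff}, $\|\partial_t\delta^\eps\|$ is bounded independently of $\eps$ as well. Below, $K$ does not depend on $\eps$.

For $t\leqslant T_\eps$, the $L^2$ energy estimate for \eqref{eq:diff} and \eqref{E1} give
\[
\frac12\|\delta^\eps(t)\|^2\leqslant K\int_0^t\|\delta^\eps\|^2-\int_0^t\langle r^\eps,\delta^\eps\rangle .
\]
Integrating by parts in time,
\[
\Big|\int_0^t\langle r^\eps,\delta^\eps\rangle\Big|
=\Big|\langle\mathcal R^\eps(t),\delta^\eps(t)\rangle-\int_0^t\langle\mathcal R^\eps,\partial_t\delta^\eps\rangle\Big|
\leqslant K\sup_{[0,T]}\|\mathcal R^\eps\| .
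\]
By Gronwall's lemma and Lemma~\ref{lem:R}, $\sup_{[0,T_\eps]}\|\delta^\eps\|\to0$. By interpolation the same holds for every $\|\delta^\eps\|_\sigma$. In particular $\|\delta^\eps\|_s\leqslant1/2$ on $[0,T_\eps]$ for small $\eps$, which forces $T_\eps=T$.
\end{proof}

Since $\|\delta^\eps\|_\sigma=\|u^\eps-\cL(-t/\eps)U\|_\sigma$, this proves part (ii) of Theorem~\ref{thm:main}.

Now let $\nu>0$. For $t\geqslant T_f$, \eqref{E2} and \eqref{E4} give
\[
\frac{\mathrm d}{\mathrm dt}\|u^\eps\|_\sigma^2+2\nu\|\nabla u^\eps\|_\sigma^2\leqslant C_\sigma\|u^\eps\|_\sigma\|\nabla u^\eps\|_\sigma^2 ,
\]
with $C_\sigma$ independent of $\eps$. So if $\|u^\eps(T)\|_\sigma\leqslant\nu/C_\sigma$ at some time $T\geqslant T_f$, this norm does not increase afterwards and the solution is global.

Let $0<\beta\leqslant\nu/(2C_\sigma)$. By Theorem~\ref{thm:GWP} there is $T\geqslant T_f$ such that $\|U(t)\|_\sigma\leqslant\beta$ for $t\geqslant T$. By Proposition~\ref{prop:finite}, for small $\eps$ we have $\|\delta^\eps\|_\sigma\leqslant\beta$ on $[0,T]$, and therefore $\|u^\eps(T)\|_\sigma\leqslant2\beta$. Hence $u^\eps$ is global, and $\|\delta^\eps(t)\|_\sigma\leqslant3\beta$ for all $t\geqslant0$. As $\beta$ can be taken arbitrarily small, part (i) follows. \hfill$\Box$

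\section{Axes of dimension at least three: proof of Theorem~\ref{thm:sharp}.}\label{sec:sharp}

We use two results in dimension three. The first is due to OpenAI \cite{OpenAINS}, and we quote it in the form proved by Z.~Lei and X.~Ren \cite[Corollary~1.3]{LR}. The second is \cite[Theorem~1.1]{OpenAIEuler}.

\begin{theorem*}[\textsc{Forced Navier--Stokes blow-up}]
There are $F\in C_c^\infty((0,\infty)\times\R^3;\R^3)$ and $v,P\in C^\infty([0,1)\times\R^3)$, with $v(t)$ and $P(t)$ supported in a fixed compact set, such that
\[
\partial_tv+v\cdot\nabla v-\Delta v+\nabla P=F,\qquad\dive v=0,\qquad v(0)=0,
\]
and $\|v(t)\|_{L^\infty}\to\infty$ as $t\to1$.
\end{theorem*}

\begin{theorem*}[\textsc{Euler blow-up}]
There is a divergence-free $v_0\in C_c^\infty(\R^3;\R^3)$ for which the smooth solution of the unforced Euler equations has a finite lifespan.
\end{theorem*}

Let $\nu>0$ and $x'=(x_1,x_2,x_3)$. For $r>0$, the fields
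\[
\frac\nu r\,v\Big(\frac{\nu t}{r^2},\frac{x'}r\Big),\qquad
\frac{\nu^2}{r^2}\,P\Big(\frac{\nu t}{r^2},\frac{x'}r\Big),\qquad
\frac{\nu^2}{r^3}\,F\Big(\frac{\nu t}{r^2},\frac{x'}r\Big)
\]
solve the three-dimensional equations with viscosity $\nu$. If $r$ is small, their supports fit in a period cell, so they may be regarded as fields on $X_1\times X_2\times X_3$. Extend them to $X$ independently of $x_4,\dots,x_d$, with the last $d-3$ components equal to zero, and call the result $u,p,f$. These fields belong to $H^\infty(X)$, because the remaining factors are circles.

Since $k\geqslant3$, we have $Ju=0$. So $u$ solves \eqref{RF} on $[0,r^2/\nu)$ for every $\eps$, and it becomes unbounded at the time $r^2/\nu$. A compactly supported divergence-free field has zero mean. Thus $u(t)$, and by the equation also $f(t)$, has zero mean for $t<r^2/\nu$. If $X$ is compact we subtract from $f(t)$ its mean, which changes nothing before the blow-up time. Then $(0,f)$ are smooth data, and $u^\eps=u$ by uniqueness.

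For $\nu=0$ we extend the solution of the second theorem to $\R^3\times X_4\times\dots\times X_d$ in the same way. \hfill$\Box$

\end{document}
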